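\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{clproof}{\begin{list}{}{\setlength{\leftmargin}{3mm}}\item {\it Proof.} }{\hfill$\lozenge$\end{list}}

\DeclareMathOperator{\mim}{mim}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{The mim-width of graphs of twin-width at most~2:\\ the optimal bound, and algorithms without contraction sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

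\maketitle

\begin{abstract}
Bonnet and Chang proved that graphs of twin-width at most~$2$ have mim-width at most~$8$, and that a $2$-sequence can be converted into a branch decomposition of this width.
We lower the bound to~$4$ and show that $4$ is optimal, even for the smaller parameter sim-width.

We also remove the need for a $2$-sequence: from the graph alone, a branch decomposition whose mim-width is at most a larger absolute constant can be found in polynomial time.
Hence \textsc{Max Independent Set}, \textsc{Dominating Set}, \textsc{Feedback Vertex Set}, and \textsc{$k$-Coloring} for fixed~$k$ are polynomial-time solvable on graphs of twin-width at most~$2$, with no witness in the input.
\end{abstract}

\section{Introduction}

Given a partition of the vertex set of a graph~$G$, call two parts \emph{red neighbors} if some but not all of the pairs between them are edges.
A \emph{$d$-sequence} of~$G$ goes from the partition into singletons to the partition with one part, one merge at a time, so that no part ever has more than $d$ red neighbors.
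Bonnet, Kim, Thomass\'e, and Watrigant~\cite{tww1} defined the \emph{twin-width} of~$G$ as the smallest~$d$ for which this is possible.

Graphs of twin-width at most~$2$ include the unit interval graphs~\cite{tww3}, so their clique-width is unbounded.
They are nevertheless close to being tree-like.
Bergougnoux et al.~\cite{BGGHPS} bounded their treewidth when a biclique is excluded as a subgraph, and Heinrich et al.~\cite{HLPR} bounded their rank-width when a semi-induced half-graph is excluded.
Heinrich et al.\ also conjectured that the whole class has bounded \emph{mim-width}, a parameter due to Vatshelle~\cite{Vatshelle} that measures a cut by the largest induced matching among its edges.
Bonnet and Chang~\cite{BC} recently proved this conjecture with the bound~$8$.

Their proof is algorithmic, but it starts from a $2$-sequence.
So do the earlier algorithms for \textsc{Max Independent Set}~\cite{tww3} and \textsc{Max Induced Matching}~\cite{BCDGK} on this class.
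This is a real restriction.
Twin-width at most~$1$ can be recognized in polynomial time~\cite{kernels} and twin-width at most~$4$ is NP-hard to recognize~\cite{BBD}, while the case of twin-width at most~$2$ is open.
Nor can one simply compute an optimal branch decomposition: mim-width is paraNP-hard~\cite{BBDmim}, and already deciding whether it is at most~$2$ is NP-complete~\cite{DLN}.

\paragraph{Our contributions.}
We determine the largest mim-width of a graph of twin-width at most~$2$.

\begin{theorem}\label{thm:upper}
If $G$ has twin-width at most~$2$, then some branch decomposition has mim-width at most~$4$ for both $G$ and its complement.
It can be computed in polynomial time from a $2$-sequence of~$G$.
\end{theorem}

The matching lower bound holds even for sim-width~\cite{KKST}, which never exceeds mim-width.

\begin{theorem}\label{thm:lower}
There is a graph of twin-width at most~$2$ whose mim-width and sim-width are both equal to~$4$.
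\end{theorem}

The proof of Theorem~\ref{thm:upper} builds on the \emph{fringes} and \emph{lifts} of Bonnet and Chang~\cite{BC}, which in turn rely on the chain graphs that Heinrich et al.~\cite{HLPR} found along red paths.
Bonnet and Chang obtain a rooted tree with cuts of value at most~$4$ and up to five children per node, and they lose a factor~$2$ in making it subcubic.
We also give fringes to the edges of red $4$-cycles, and we count parts and boundary edges together.
This count shows that a node has three or more children only when no red edge leaves it, and then the children can be grouped at no cost.

Our third result dispenses with the $2$-sequence.

\begin{theorem}\label{thm:algo}
There are an absolute constant~$w$ and a polynomial-time algorithm that, given a graph~$G$, either outputs a branch decomposition of~$G$ of mim-width at most~$w$, or correctly reports that $G$ has twin-width at least~$3$.
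\end{theorem}

To prove it, we first put an unknown $2$-sequence in a normal form.
In this form, each cut of Theorem~\ref{thm:upper} has few neighborhood types once we disregard certain vertex pairs, and these pairs can be described by a constant number of vertices.
The sides of the cuts then break up into strong components of digraphs from a list of polynomial size, and we run a dynamic program on these components.

\begin{corollary}\label{cor:problems}
The following problems are polynomial-time solvable on graphs of twin-width at most~$2$, without a contraction sequence in the input:
\textsc{Max Independent Set}, \textsc{Vertex Cover}, \textsc{Max Clique}, \textsc{Max Induced Matching}, \textsc{Dominating Set} and its total, independent, and connected variants, \textsc{$k$-Coloring} for fixed~$k$, \textsc{Weighted Feedback Vertex Set}, \textsc{Subset Feedback Vertex Set}, and \textsc{Longest Induced Path}.
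\end{corollary}

Table~\ref{tab} compares our bounds with the previous ones.
The constant~$w$ and the exponent of the running time in Theorem~\ref{thm:algo} are large, and we do not compute them.
We leave open whether width~$4$ can be reached without a $2$-sequence.
The algorithm may also succeed on graphs of larger twin-width, so it does not settle the recognition problem.

\begin{table}[!htb]
\centering
\small
\begin{tabular}{lcc}
\toprule
 & Bonnet and Chang~\cite{BC} & This paper \\
\midrule
Mim-width & $8$ & $4$ (optimal) \\
Mim-width found in polynomial time from a $2$-sequence & $8$ & $4$ (optimal) \\
Mim-width found in polynomial time from the graph & -- & $O(1)$ \\
Tree-independence number with no induced $K_{t,t}$ & $84(t-1)$ & $36(t-1)$ \\
\bottomrule
\end{tabular}
\caption{Upper bounds for graphs of twin-width at most~$2$.}
\label{tab}
\end{table}

\paragraph{Organization.}
Section~\ref{sec:prelim} contains the definitions.
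Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds.
Section~\ref{sec:algo} proves Theorem~\ref{thm:algo} and Corollary~\ref{cor:problems}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and we may assume that they have at least two vertices.
We write $V=V(G)$, $n=|V|$, and $\overline X=V\setminus X$.
Two disjoint vertex sets are \emph{complete} to each other if all pairs between them are edges, \emph{anti-complete} if none is, and \emph{homogeneous} in either case.
We apply these words to a vertex~$v$ by identifying it with~$\{v\}$.

The \emph{trace} of a vertex~$v$ on a set~$B$ is $N(v)\cap B$.
A set~$A$ \emph{has $k$ traces on~$B$} if its vertices have $k$ different traces on~$B$.
For disjoint $A$ and~$B$, the set $A$ has at most one trace on~$B$ exactly when every vertex of~$B$ is homogeneous to~$A$.
If $A$ has $k$ traces on~$B$, then $B$ has at most $2^k$ traces on~$A$.

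\subsection{Induced matchings and mim-width}

For disjoint $A,B\subseteq V$, let $G[A,B]$ be the bipartite graph of the edges between $A$ and~$B$, and let $\mim(A,B)$ be the largest size of an induced matching of $G[A,B]$.
We abbreviate $\mu(X)=\mim(X,\overline X)$.
Note that $\mu(X\cup X')\le\mu(X)+\mu(X')$.

We call $G[A,B]$ a \emph{chain graph} if the traces of~$A$ on~$B$ are nested, or equivalently if $\mim(A,B)\le1$.
This property is symmetric in $A$ and~$B$.
It is preserved by deleting vertices, by taking the bipartite complement, and by adding to one side a vertex that is homogeneous to the other side.

A \emph{branch decomposition} of~$G$ is a tree of maximum degree at most~$3$ with leaf set~$V$.
Each of its edges splits the leaves into a cut $(X,\overline X)$, and its \emph{mim-width} is the largest value of $\mu(X)$ over these cuts.
Its \emph{sim-width} is defined in the same way, counting only those matchings of $G[X,\overline X]$ that are induced in~$G$.
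The mim-width and the sim-width of~$G$ are the respective minima over all branch decompositions.

\subsection{Contraction sequences}

The \emph{red graph} of a partition~$\cP$ of~$V$ has vertex set~$\cP$, and its edges are the pairs of parts that are not homogeneous.
A \emph{$2$-sequence} is a sequence $\cP_n,\dots,\cP_1$ of partitions of~$V$ such that $\cP_i$ has $i$ parts, $\cP_{i+1}$ arises from $\cP_i$ by splitting one part in two, and the red graph $\cR_i$ of each~$\cP_i$ has maximum degree at most~$2$.
Subsets of homogeneous sets are homogeneous.
Thus, for $k\ge i$, the ends of an edge of~$\cR_k$ lie in the same part of~$\cP_i$ or in two parts that are adjacent in~$\cR_i$.

In a red graph of maximum degree at most~$2$, a part of degree~$1$ is a \emph{tip}.
If $T$ is a tip with red neighbor~$U$, then every vertex outside $T\cup U$ is homogeneous to~$T$.
A red edge is \emph{pendant} if exactly one of its ends is a tip.
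It is \emph{inner} if neither end is a tip and it lies in no red triangle.

\section{Graphs of twin-width at most~2 have mim-width at most~4}\label{sec:upper}

Fix a $2$-sequence $\cP_n,\dots,\cP_1$ of~$G$.
A red edge or a set of parts always comes with the index~$i$ at which it is considered.

\subsection{Fringes}

The two lemmas of this subsection are essentially those of~\cite[Section~3]{BC}.
We include proofs because our inner edges also comprise the edges of red $4$-cycles.

\begin{lemma}\label{lem:lift}
Let $BC$ be an inner edge of~$\cR_i$.
At most one edge of $\cR_{i+1}$ joins a part inside~$B$ to a part inside~$C$.
If there is one, then it is inner or pendant.
\end{lemma}

\begin{proof}
Let $A$ and~$D$ be the other red neighbors of $B$ and~$C$, respectively.
The four parts are distinct, so by symmetry neither $C$ nor~$D$ is split in~$\cP_{i+1}$.
Then $CD$ is still red, and $C$ has at most one red neighbor $B'\subseteq B$.
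If $B'$ exists, then $C$ is not a tip.
Moreover, $B'C$ lies in no triangle, as $B$ is homogeneous to~$D$.
\end{proof}

The edge in Lemma~\ref{lem:lift} is the \emph{lift} of~$BC$.
Starting from an inner edge $e=BC=B_iC_i$ of~$\cR_i$, take lifts $B_{i+1}C_{i+1},B_{i+2}C_{i+2},\dots$, with $B_s\subseteq B$ and $C_s\subseteq C$.
Stop at the first index $\ell>i$ at which the lift is pendant or does not exist; there is one because $\cR_n$ has no edge.
If the lift does not exist, put $B_\ell=C_\ell=\emptyset$.
We call $(B_s,C_s)_{i\le s\le\ell}$ the \emph{thread} of~$e$.
By induction,
\begin{equation}\label{eq:unique}
\text{for $i\le s\le\ell$, no edge of $\cR_s$ other than $B_sC_s$ joins a part inside $B$ to a part inside $C$.}
\end{equation}
In particular, every vertex of $B\setminus B_s$ is homogeneous to~$C_s$, and every vertex of $C\setminus C_s$ is homogeneous to~$B_s$.
The \emph{fringe} $\beta(e)$ is the tip of $B_\ell C_\ell$ if this edge exists, and is empty otherwise.
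An edge and its inner lift have the same fringe.

\begin{lemma}\label{lem:fringe}
Let $e=BC$ be an inner edge of~$\cR_i$, and let $Y=\beta(e)$.
\begin{enumerate}[{\rm (a)}]
\item If $Y\subseteq C$, then every vertex outside $Y\cup B$ is homogeneous to~$Y$.
\item $G[B\setminus Y,C\setminus Y]$ is a chain graph.
\item $Y$ is disjoint from the fringe of every other inner edge of~$\cR_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $Y$ is nonempty, then it is a tip of~$\cR_\ell$ whose neighbor lies inside~$B$.

(b) We show that $G[B_s\setminus Y,C_s\setminus Y]$ is a chain graph for $s=\ell,\dots,i$.
For $s=\ell$, one side is empty.
Let $s<\ell$, and assume by symmetry that $C_s$ is not split in~$\cP_{s+1}$.
Then $C_{s+1}=C_s$ or $B_{s+1}=\emptyset$, so $G[B_{s+1}\setminus Y,C_s\setminus Y]$ is a chain graph.
The vertices of $B_s\setminus B_{s+1}$ are homogeneous to~$C_s$ and can be added.

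(c) Take a counterexample with $i$ as large as possible, say $v\in\beta(e)\cap\beta(f)$.
The part $Q\in\cP_i$ containing~$v$ is an end of both $e$ and~$f$.
Both edges have lifts, these lifts are distinct, and the part $Q'\in\cP_{i+1}$ containing~$v$ is an end of both.
So $Q'$ is not a tip.
If one of the lifts were pendant, its tip would be a fringe containing~$v$, and hence equal to~$Q'$.
Thus both lifts are inner, and they form a counterexample at index $i+1$.
\end{proof}

\subsection{Clusters and territories}

A \emph{cluster} of~$\cR_i$ is the vertex set of a component of the graph obtained from $\cR_i$ by deleting its inner edges.
For $\cS\subseteq\cP_i$, let $\delta(\cS)$ be the set of \emph{boundary edges} of~$\cS$, that is, of red edges with exactly one end in~$\cS$.
The other end of such an edge is its \emph{outer end}.
As $\cR_i$ is a union of paths and cycles, each cluster is one of the following:
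\begin{itemize}
\item a single part with two boundary edges;
\item the two ends of a pendant edge, with one boundary edge;
\item a whole red component with at most three parts.
\end{itemize}
In particular, every inner edge joins two different clusters, and every cluster~$K$ satisfies
\begin{equation}\label{eq:weight}
|K|+|\delta(K)|\le3.
\end{equation}

For every inner edge $BC$ of~$\cR_i$ with $\beta(BC)\subseteq C$, assign the vertices of $\beta(BC)$ to~$B$.
Assign every other vertex to the part containing it.
This is well defined by Lemma~\ref{lem:fringe}(c).
The \emph{territory} $X(\cS)$ of a union of clusters~$\cS$ is the set of vertices assigned to parts in~$\cS$.
The territories of the clusters of~$\cR_i$ are disjoint and cover~$V$; they play the role of the auxiliary partitions of~\cite{BC}.
With $\triangle$ denoting symmetric difference,
\begin{equation}\label{eq:territory}
X(\cS)=\Bigl(\bigcup_{Q\in\cS}Q\Bigr)\ \triangle\ \Bigl(\bigcup_{e\in\delta(\cS)}\beta(e)\Bigr).
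\end{equation}
A nonempty fringe of a boundary edge is \emph{incoming} if it lies in the outer end, and \emph{outgoing} otherwise.

Let $K$ be a cluster of~$\cR_i$ with $i<n$.
We define $K^*\subseteq\cP_{i+1}$ in two steps.
First take the parts of $\cP_{i+1}$ that lie inside parts of~$K$.
Then, for each edge of $\delta(K)$ with a pendant lift, move the tip of this lift to the side of its neighbor: add the tip if it is outside the set, and remove it if it is inside.
Every part of $\cP_{i+1}$ belongs to exactly one set~$K^*$.

\begin{lemma}\label{lem:step}
The set $K^*$ is a union of clusters of $\cR_{i+1}$, its boundary edges are the inner lifts of the edges of $\delta(K)$, and $X(K^*)=X(K)$.
If $K^*$ contains at least three clusters, then $\delta(K^*)=\emptyset$, $|K^*|\le4$, and $K^*$ either is a red $4$-cycle or contains no inner edge.
\end{lemma}

\begin{proof}
After the first step, the boundary edges are exactly the lifts of the edges of~$\delta(K)$.
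Moving a tip removes its only edge from the boundary and affects no other edge.
So only the inner lifts remain, and $K^*$ is a union of clusters.
A nonempty fringe of an edge of $\delta(K)$ is either a moved tip or the fringe of an inner lift.
Hence \eqref{eq:territory} gives $X(K^*)=X(K)$.

Only one part is split, and each edge of $\delta(K)$ contributes at most one added tip or one boundary edge, but not both.
By~\eqref{eq:weight},
\[
|K^*|+|\delta(K^*)|\le|K|+1+|\delta(K)|\le4.
\]
Suppose that $K^*$ contains at least three clusters.
If $\delta(K^*)\ne\emptyset$, then $|K^*|=3$, $|\delta(K^*)|=1$, and each of the three parts is a cluster.
A part that is a cluster has degree $0$ or~$2$.
This is impossible, since the sum of the degrees over $K^*$ has the parity of $|\delta(K^*)|$.
So $K^*$ is a union of red components, with at most four parts in total.
If it contains an inner edge, then it is a path or a cycle on four parts, and the path has only two clusters.
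\end{proof}

\subsection{Constructing the branch decomposition}\label{sec:tree}

We define a rooted tree~$\cT$ whose nodes are unions of clusters.
Its root is the unique cluster of~$\cR_1$.
Below a cluster~$K$ of~$\cR_i$ with $i<n$, we place the clusters in~$K^*$ as follows.
\begin{itemize}
\item If there are at most two of them, they are the children of~$K$.
\item If $K^*$ is a red $4$-cycle $ABCD$, the children of~$K$ are $\{A,B\}$ and $\{C,D\}$.
We call these nodes \emph{half-cycles}.
Each has its two one-part clusters as children.
\item Otherwise, we join the clusters to~$K$ by an arbitrary binary tree, in which each new node is the union of the clusters below it.
By Lemma~\ref{lem:step}, such a node has at most three parts and no boundary edge.
\end{itemize}
Every node has at most two children.
The territories of the clusters of~$\cR_n$ are the singletons, and the territory of any other node is the disjoint union of the territories of its children.
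Some territories may be empty.
In every node, distinct boundary edges have distinct outer ends.

\begin{lemma}\label{lem:cut}
Let $X$ be the territory of a node~$\cS$ of~$\cT$.
Then every outgoing fringe of~$\cS$ has one trace on~$X$.
Moreover, $X\times\overline X$ can be partitioned into at most four products $A\times B$ such that each $G[A,B]$ is a chain graph.
In particular, $\mu(X)\le4$.
\end{lemma}

\begin{proof}
Let $Z=\beta(BC)\subseteq B\in\cS$ be an outgoing fringe.
No other boundary edge has outer end~$C$, so $X\cap C=\emptyset$.
By Lemma~\ref{lem:fringe}(a), every vertex of~$X$ is homogeneous to~$Z$.
We take the product $X\times Z$.

Let $O$ be the set of vertices of $\overline X$ that lie in no outgoing fringe.
It meets no part of~$\cS$.
For each incoming fringe~$Y$, every vertex of~$O$ is homogeneous to~$Y$ by Lemma~\ref{lem:fringe}(a).
We take the product $Y\times O$.

It remains to cover $(Q\cap X)\times O$ for each $Q\in\cS$.
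For a boundary edge $QC$, the graph $G[Q\cap X,C\cap O]$ is a chain graph by Lemma~\ref{lem:fringe}(b).
The vertices of~$O$ that lie in no red neighbor of~$Q$ are homogeneous to~$Q$.
They can be added to one of these chain graphs, or form one by themselves.
So one product suffices for~$Q$, unless $Q$ has two boundary edges, in which case two suffice.

Altogether we use at most $2+2$ products for a single part with two boundary edges, at most $2+1+1$ for a half-cycle, and at most $3$ for any other node.
An induced matching of $G[X,\overline X]$ has at most one edge in each product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Delete the nodes of~$\cT$ with empty territory, and contract every edge from a node to its only child.
The result is a branch decomposition whose cuts are those of Lemma~\ref{lem:cut}.
Its mim-width is at most~$4$.
The same holds in the complement of~$G$, where each product is again a chain graph.
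The red graphs, threads, and territories are computed in polynomial time directly from their definitions.
\end{proof}

The \emph{tree-independence number} of a graph is the minimum, over its tree decompositions, of the largest size of an independent set inside a bag.

\begin{corollary}
For $t\ge2$, a graph of twin-width at most~$2$ with no induced $K_{t,t}$ has tree-independence number at most $36(t-1)$.
\end{corollary}

\begin{proof}
Lemma~4.2 of~\cite{BC} states the following.
Let $G$ have no induced $K_{t,t}$, and take a rooted tree with leaf set~$V$ and at most $d$ children per node.
Suppose that, for the set~$X$ of leaves below any node, the edges of $G[X,\overline X]$ are covered by at most $r$ chain subgraphs.
Then $G$ has tree-independence number at most $r(1+dr)(t-1)$.
By Lemma~\ref{lem:cut}, we can take $r=4$ and $d=2$.
\end{proof}

\section{The bound~4 is optimal}\label{sec:lower}

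Let $H$ be the graph whose vertex set is the disjoint union of the layers
\[
L_i=\{a_i,a_i',b_i,b_i',c_i,d_i\},\qquad i\in\mathbb Z_{28},
\]
and which has the following edges for every~$i$:
\begin{itemize}
\item the edges of the two paths $d_i\,b_i\,a_{i+1}\,d_{i+1}$ and $d_i\,b_i'\,a_{i+1}'\,d_{i+1}$, which form a $6$-cycle~$H_i$;
\item all edges between $c_i$ and $L_{i-1}\cup L_{i+1}$.
\end{itemize}
If $j\notin\{i-1,i,i+1\}$, then $H_i$ and~$H_j$ are disjoint and anti-complete.

\begin{lemma}\label{lem:Htww}
The graph $H$ has twin-width at most~$2$.
\end{lemma}

\begin{proof}
For each~$i$ in turn, merge $b_i$ with~$b_i'$, and then $a_{i+1}$ with~$a_{i+1}'$.
The first merge creates a red path on three parts, and the second turns it into an isolated red edge.

Next, for each~$i$, merge $\{a_i,a_i'\}$ with $\{b_i,b_i'\}$ into a part~$P_i$.
Both pairs are complete to $\{d_i,c_{i-1},c_{i+1}\}$ and anti-complete to all other vertices $c_j$ and~$d_j$.
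So red degrees stay at most~$2$, and the parts~$P_i$ end up forming a red cycle.

Now merge each $d_i$ into~$P_i$, and afterwards each $c_i$ into~$P_i$.
Each $d_i$ is homogeneous to $L_j\setminus\{c_j,d_i\}$ for all~$j$, each $c_i$ is homogeneous to $L_j\setminus\{c_i\}$ for all~$j$, and nonconsecutive layers are anti-complete.
Thus these merges create no red edge.
Finally, merge consecutive layers along the cycle until one part is left.
\end{proof}

Fix a cut $(X,\overline X)$ of~$H$.
An edge is \emph{crossing} if it has an end on each side.
An index~$i$ is a \emph{change} if $d_i$ and $d_{i+1}$ are on different sides.
In that case, both paths of~$H_i$ contain a crossing edge.

\begin{lemma}\label{lem:window}
Let $p<q\le p+24$.
Suppose that $d_{p-1},d_p$ are on one side of the cut and $d_q,d_{q+1}$ are on the other.
Then $\{d_{p-1}\}\cup L_p\cup\dots\cup L_q\cup\{d_{q+1}\}$ contains two crossing edges that form an induced matching of~$H$.
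\end{lemma}

\begin{proof}
The number of changes in $\{p,\dots,q-1\}$ is odd.
If it is at least~$3$, take a crossing edge of~$H_i$ for the first and for the last change~$i$.

Suppose that $i$ is the only change.
Then $d_{i-1},d_i$ are on one side and $d_{i+1},d_{i+2}$ are on the other.
If $b_ia_{i+1}$ and $b_i'a_{i+1}'$ are both crossing, we are done.
Otherwise, $H_i$ has a crossing edge $d_hx$ with $h\in\{i,i+1\}$ and $x\in L_h\setminus\{c_h\}$.
The vertices $d_{h-1}$ and $d_{h+1}$ are on different sides, so one of the edges $c_hd_{h-1}$ and $c_hd_{h+1}$ is crossing.
Finally, $\{c_h,d_{h-1},d_{h+1}\}$ is anti-complete to $\{d_h,x\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:Htww} and Theorem~\ref{thm:upper}, it suffices to show that $H$ has sim-width at least~$4$.
Any branch decomposition has a cut with at least a third of the vertices~$d_i$, hence at least ten of them, on each side.
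We find four crossing edges of this cut that form an induced matching of~$H$.

If there are eight changes, then every second one in cyclic order gives four pairwise nonconsecutive changes~$i$.
We take a crossing edge in each of these cycles~$H_i$.

Otherwise there are at most six changes, since their number is even.
Then the cyclic sequence $(d_i)$ has at most three runs on each side, so each side has a run of length at least~$4$.
Choose integers $p<q$ with $q+3<p+25$ such that $d_{p-3},\dots,d_p\in X$ and $d_q,\dots,d_{q+3}\in\overline X$.
Lemma~\ref{lem:window} gives two edges in each of the sets
\[
\{d_{p-1}\}\cup L_p\cup\dots\cup L_q\cup\{d_{q+1}\}
\quad\text{and}\quad
\{d_{q+2}\}\cup L_{q+3}\cup\dots\cup L_{p+25}\cup\{d_{p+26}\}.
\]
These sets are disjoint and anti-complete, because nonconsecutive layers are anti-complete and no two vertices~$d_i$ are adjacent.
\end{proof}

\section{Bounded mim-width without a contraction sequence}\label{sec:algo}

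In this section, $O(1)$ stands for an absolute constant.
A set $W\subseteq V$ is \emph{$c$-definable} if there is a set~$S$ of at most $c$ vertices such that membership of a vertex in~$W$ depends only on its trace on~$S$.
For fixed~$c$, all $c$-definable sets can be listed in polynomial time.
A Boolean combination of $O(1)$ sets that are $O(1)$-definable is again $O(1)$-definable.

Sections~\ref{sec:normal} to~\ref{sec:classes} prove structural facts about a graph~$G$ of twin-width at most~$2$.
The objects they describe are used only in the analysis, and the algorithm does not compute them.

\subsection{Safe contractions}\label{sec:normal}

Two disjoint nonempty sets are \emph{separated} if some vertex outside both is complete to one and anti-complete to the other.
This property passes to nonempty subsets.
If two parts $P,Q$ of a partition are not separated, then every other part that is homogeneous to both is homogeneous to $P\cup Q$.

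A partition is \emph{extendable} if it can be reduced to $\{V\}$ by merging two parts at a time, so that all red graphs, including the first, have maximum degree at most~$2$.
Two parts $P,Q$ of such a partition form a \emph{safe pair} if they are not separated, and either $PQ$ is an inner edge or $P$ is a tip at red distance~$2$ from~$Q$.
Merges of the second kind yield an induced subtrigraph, like the safe contractions used to recognize twin-width~$1$~\cite{kernels}.
Those of the first kind need an exchange argument.

\begin{lemma}\label{lem:safe}
Merging a safe pair of an extendable partition gives an extendable partition.
\end{lemma}

\begin{proof}
We start with an observation.
Let $P,Q$ be parts of a partition~$\cP$ that are not separated, let $\cQ$ be a coarsening of~$\cP$, and let $U\in\cQ$ contain~$Q$.
Suppose that
\begin{equation}\label{eq:move}
\text{every red neighbor of $P$ in $\cP$ lies inside $U$ or inside a red neighbor of $U$ in $\cQ$.}
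\end{equation}
The red neighbors of~$Q$ satisfy the same condition automatically.
We claim that moving $P$ from its part of~$\cQ$ to~$U$ creates no red edge.
Only $U$ grows.
If $U'\in\cQ$ is homogeneous to~$U$, then every part of~$\cP$ inside $U'\setminus P$ is homogeneous to~$P$ and to~$Q$, hence to $P\cup Q$.
Thus $U'\setminus P$ is homogeneous to $U\cup P$, as claimed.
Also, if we make this move in two coarsenings that differ by one merge, then the results are equal or differ by one merge.

Now let $P,Q$ be a safe pair of~$\cP$, and fix a sequence showing that $\cP$ is extendable.
If $P$ is a tip, then its only red neighbor is a red neighbor of~$Q$.
So \eqref{eq:move} always holds, and we move $P$ in every partition of the sequence.

Suppose that $PQ$ is an inner edge, in the red path $APQD$.
Let $\cP'$ be the last partition of the sequence in which the parts $P'\supseteq P$ and $Q'\supseteq Q$ are distinct and contain neither $A$ nor~$D$.
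Consider any partition of the sequence up to~$\cP'$.
Its parts containing $P$ and~$Q$ are red neighbors and are not separated.
Their only other red neighbors are the parts containing $A$ and~$D$, respectively.
Merging these two parts therefore keeps all red degrees at most~$2$.
We do so in every partition up to~$\cP'$.

By the symmetry of the path $APQD$, we may assume that the merge following~$\cP'$ joins two of $A',P',Q'$, where $A'\in\cP'$ contains~$A$.
In every later partition, move $P'$ to the part~$U$ containing~$Q'$.
If $P'$ and~$Q'$ were merged, this changes nothing.
Otherwise $A'$ lies inside~$U$ or in the same part as~$P'$, and the latter part is $U$ or a red neighbor of~$U$.
So \eqref{eq:move} holds for $\cP',P',Q'$.
After removing repetitions, we obtain the required sequence.
\end{proof}

We now build a $2$-sequence of~$G$, starting from the singletons.
If the current partition has a safe pair, we merge one.
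Whenever possible, we choose a safe pair that contains the part created by the previous merge.
If there is no safe pair, we make any merge that keeps the partition extendable.
By Lemma~\ref{lem:safe}, this gives a $2$-sequence $\cP_n,\dots,\cP_1$.
We fix it, together with its tree~$\cT$ from Section~\ref{sec:tree}.

Let $(B_s,C_s)_{i\le s\le\ell}$ be the thread of an inner edge~$BC$, with its ends taken in this order.
An index~$t$ with $i\le t<\ell$ is \emph{bad} if $B_t$ and~$C_t$ are not separated, or if $B_t$ has a red neighbor in~$\cR_t$ that is a tip and is not separated from~$C_t$.

\begin{lemma}\label{lem:bad}
If $t$ is bad, then $B_t=B$ or $C_t=C$.
\end{lemma}

\begin{proof}
We examine the merges leading from $\cP_t$ to~$\cP_i$.
The edge $B_sC_s$ is inner for all $i\le s\le t$, so none of these merges joins $B_s$ with~$C_s$.

Suppose that $B_t$ and~$C_t$ are not separated.
Then $B_s,C_s$ is a safe pair for all $i\le s\le t$.
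Once a merge enlarges one of these two parts, that part is the most recently created one and belongs to a safe pair.
By our rule, it takes part in all remaining merges down to~$\cP_i$.
Hence the other part never changes.

Suppose now that $A$ is a tip adjacent to~$B_t$ and not separated from~$C_t$.
We show that, for $s=t,\dots,i$, we have $B_s=B_t$ and $A$ is a tip of~$\cR_s$ adjacent to~$B_s$.
Assume this for some $s>i$.
Then $A,C_s$ is a safe pair, so the next merge is that of a safe pair.
Apart from $\{B_s,C_s\}$, a safe pair containing $A$ or~$B_s$ is either $\{A,C_s\}$, or $\{D,B_s\}$ for a tip~$D$ adjacent to~$C_s$.
Merging the former would make $B_s$ a tip, and merging the latter would make $C_s$ a tip.
So the merged pair contains neither $A$ nor~$B_s$.
Its two parts are homogeneous to~$A$ and are not separated, and thus $A$ remains a tip.
\end{proof}

\subsection{Describing a boundary edge}

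Let $\cS$ be a child of~$\cS'$ in~$\cT$.
A boundary edge of~$\cS$ is \emph{inherited} if it is the lift of a boundary edge of~$\cS'$, or if the two nodes have the same index and it is itself a boundary edge of~$\cS'$.
Otherwise it is \emph{new}.
The boundary edges of a half-cycle are new, so only clusters have inherited edges.

\begin{observation}\label{obs:path}
Let $BC$ be a boundary edge of a node~$\cS$, with $B\in\cS$ and thread $(B_s,C_s)_{i\le s\le\ell}$.
\begin{enumerate}[{\rm (a)}]
\item For $i\le j<\ell$, the cluster of~$\cR_j$ containing $B_j$ is $\cS$ or a descendant of~$\cS$.
Every node after~$\cS$ on the path to this cluster inherits an edge of the thread.
\item If $BC$ is new and $\cS'$ is the parent of~$\cS$, then $C\setminus X(\cS')$ has at most two traces on $X(\cS')$.
\end{enumerate}
\end{observation}

\begin{proof}
(a) The node $\cS$ is the cluster of~$B$, or a half-cycle with child~$\{B\}$.
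Let $K$ be the cluster of~$B_s$, where $s<j$.
The inner lift $B_{s+1}C_{s+1}$ is a boundary edge of~$K^*$, with $B_{s+1}\in K^*$.
By Lemma~\ref{lem:step}, $K^*$ has at most two clusters, so the cluster of~$B_{s+1}$ is a child of~$K$.

(b) If $\cS'$ is a cluster~$K$, then $C\in K^*$ by Lemma~\ref{lem:step}.
Otherwise $C\in\cS'$.
In both cases, \eqref{eq:territory} and Lemma~\ref{lem:step} show that $C\setminus X(\cS')$ is covered by the outgoing fringes of~$\cS'$.
There are at most two of them, and Lemma~\ref{lem:cut} applies.
\end{proof}

\begin{observation}\label{obs:chain}
Let $\mathcal C$ be a family of nested subsets of a finite set~$\Omega$, and let $\tau\subseteq\Omega$.
There is a set $S\subseteq\Omega$ with $|S|\le2$ such that every $\sigma\in\mathcal C$ with $\sigma\cap S=\tau\cap S$ is equal to~$\tau$.
\end{observation}

\begin{proof}
Let $\sigma_1$ be the largest member of~$\mathcal C$ that does not contain~$\tau$, and let $\sigma_2$ be the smallest member that is not contained in~$\tau$.
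Take an element of $\tau\setminus\sigma_1$ and an element of $\sigma_2\setminus\tau$, omitting either one if the corresponding member does not exist.
\end{proof}

The outer end of a boundary edge can have many traces on the territory.
The next lemma shows that, apart from a constant number of traces, this happens only between a set~$F$ and a definable set~$W$.
The set~$W$ may meet the territory, but $F$ and~$W$ lie on opposite sides of a cut of~$\cT$.

\begin{lemma}\label{lem:edge}
Let $X$ be the territory of a node~$\cS$.
Let $e=BC$ be a boundary edge with $B\in\cS$ and thread $(B_s,C_s)_{i\le s\le\ell}$, and let $\Omega=C\setminus\beta(e)$.
There are
\begin{itemize}
\item a set $F$, which is empty or is the territory of the cluster of~$B_j$ for some $i\le j<\ell$,
\item an $O(1)$-definable set~$W$ disjoint from~$F$, and
\item a set $M\subseteq\Omega$ of size $O(1)$,
\end{itemize}
such that the following holds for every $\Lambda\subseteq X$ with one trace on~$M$.
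Every vertex of $\Omega\setminus W$ is homogeneous to~$\Lambda$, and if $\Lambda\not\subseteq F$, then every vertex of~$\Omega$ is homogeneous to~$\Lambda$.
\end{lemma}

\begin{proof}
Let $Y=\beta(e)$.
As $e$ is the only boundary edge with outer end~$C$, we have $\Omega\cap X=\emptyset$.
Let $j\in\{i,\dots,\ell\}$ be least such that no index~$t$ with $j\le t<\ell$ is bad.
If $j=\ell$, let $F=\emptyset$.
Otherwise, let $F$ be the territory of the cluster of~$\cR_j$ containing~$B_j$.
By Observation~\ref{obs:path}(a), $F\subseteq X$.
Put $I=F\cap B_j$.
Then $I\subseteq B\setminus Y$, so $G[I,\Omega]$ is a chain graph.

\begin{claim}\label{cl:rest}
The set $X\setminus I$ has $O(1)$ traces on~$\Omega$.
\end{claim}

\begin{clproof}
The set $X\setminus B$ is covered by the other parts of~$\cS$ and by the incoming fringes.
The former are homogeneous to~$C$.
Each of the latter has one trace on~$\Omega$ by Lemma~\ref{lem:fringe}(a).

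Next consider $B\setminus B_j$.
It is empty if $j=i$.
Otherwise $j-1$ is bad, so $B_{j-1}=B$ or $C_{j-1}=C$ by Lemma~\ref{lem:bad}.
In both cases, every vertex of $B\setminus B_{j-1}$ is homogeneous to~$C$.
The set $B_{j-1}\setminus B_j$ is a union of at most two parts of~$\cP_j$, and by~\eqref{eq:unique} each has one trace on~$C$.

It remains to consider $(B_j\cap X)\setminus I$.
Suppose that $j=\ell$ and that this set is nonempty.
Then $B_\ell\ne Y$, so $C_\ell=Y$, and $B_\ell$ has one trace on~$\Omega$ by~\eqref{eq:unique}.
Suppose that $j<\ell$, and let $A\ne C_j$ be the other red neighbor of~$B_j$.
By~\eqref{eq:unique}, $A$ is disjoint from~$C$.
Since $B\cap X$ is disjoint from~$Y$, every vertex of $(B_j\cap X)\setminus I$ lies in a fringe $\beta(AB_j)\subseteq B_j$.
This fringe has one trace on~$C$ by Lemma~\ref{lem:fringe}(a).
\end{clproof}

\begin{claim}\label{cl:W}
There is an $O(1)$-definable set~$W$, disjoint from~$F$, such that $\Omega\setminus W$ has $O(1)$ traces on~$I$.
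\end{claim}

\begin{clproof}
If $j=\ell$, take $W=\emptyset$.
Otherwise $F$ is the union of~$I$ and at most two further sets, namely the incoming fringes of the cluster of~$B_j$ and its tip, if any.
For each of these at most three sets~$T$, we find a $3$-definable set~$W_T$, disjoint from~$T$, such that $\Omega\setminus W_T$ has at most two traces on~$I$.
Their intersection is the required set~$W$.

For $T=I$, use a vertex that separates $B_j$ from~$C_j$; it exists because $j$ is not bad.
Its neighborhood, or the complement of its neighborhood, contains $C_j$ and avoids~$B_j$.
Let $W_I$ be this set.
Every vertex of $\Omega\setminus W_I$ lies in $C\setminus C_j$ and is thus homogeneous to~$B_j$.

Any other~$T$ is a tip of some $\cR_k$ with $k\ge j$.
It is disjoint from~$B_j$, and its red neighbor~$U$ lies inside~$B_j$.
All vertices of~$T$ have the same trace~$\tau$ on $I\setminus U$.
Apply Observation~\ref{obs:chain} to $\tau$ and the traces of~$\Omega$ on $I\setminus U$, and let $S$ be the resulting set.
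Let $W_T'$ consist of the vertices of~$G$ whose trace on~$S$ is not $\tau\cap S$.
Then $W_T'$ avoids~$T$, and every vertex of $\Omega\setminus W_T'$ has trace~$\tau$ on $I\setminus U$.
If all vertices of~$\Omega$ are homogeneous to $I\cap U$, we can take $W_T=W_T'$.

So suppose that some $y\in\Omega$ is not homogeneous to $I\cap U$.
Then the part of~$\cP_k$ containing~$y$ is a red neighbor of~$U$.
If $k\ge\ell$, then \eqref{eq:unique} gives $U\subseteq B_\ell$ and $y\in C_\ell$.
But one of $B_\ell,C_\ell$ equals~$Y$, whereas $U$ meets $I\subseteq B\setminus Y$ and $y\notin Y$.
Hence $k<\ell$, and \eqref{eq:unique} gives $U=B_k$.
As $k$ is not bad, the tip~$T$ is separated from~$C_k$.
So some $1$-definable set contains~$C_k$ and avoids~$T$.
Let $W_T$ be its union with~$W_T'$.
Every vertex of $\Omega\setminus W_T$ has trace~$\tau$ on $I\setminus U$, and it is homogeneous to $U=B_k$ because it lies in $C\setminus C_k$.
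\end{clproof}

By the two claims, $\Omega\setminus W$ has $O(1)$ traces on~$X$.
Put in~$M$ one vertex of $\Omega\setminus W$ for each of these traces.
This ensures the first conclusion.

Call a trace on~$\Omega$ \emph{exceptional} if it is the trace of a vertex of $X\setminus I$.
For each pair of exceptional traces, add to~$M$ a vertex on which they differ.
For each exceptional trace~$\tau$, add the set given by Observation~\ref{obs:chain} for $\tau$ and the traces of~$I$ on~$\Omega$.
By Claim~\ref{cl:rest}, we have added $O(1)$ vertices.
If $x\in X\setminus I$ and $x'\in X$ have the same trace on~$M$, then they now have the same trace on~$\Omega$.
Since $I\subseteq F$, the second conclusion follows.
\end{proof}

\subsection{Describing a territory}\label{sec:classes}

We now combine the boundary edges of a node, in a way that is consistent along the tree.

\begin{lemma}\label{lem:classes}
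There is an absolute constant~$c$ for which the following holds.
For every node of~$\cT$, we can partition its territory~$X$ into at most $c$ nonempty \emph{classes}, and choose a $c$-definable set~$W_\Lambda$ for each class~$\Lambda$, so that:
\begin{enumerate}[{\rm (1)}]
\item there is a set~$S$ of at most $c$ vertices such that two vertices of~$X$ are in the same class exactly when they have the same trace on~$S$;
\item every vertex outside $X\cup W_\Lambda$ is homogeneous to~$\Lambda$;
\item $\Lambda\cap W_\Lambda=\emptyset$ and $\mim(\Lambda,W_\Lambda)\le8$;
\item every class~$\Lambda'$ of a child with territory~$X'$ is contained in a class~$\Lambda$, and $W_\Lambda\cap X'\subseteq W_{\Lambda'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Going down the tree, we attach a triple $(F_e,W_e,M_e)$ to each boundary edge~$e$ of each node.
An inherited edge keeps the triple that it had at the parent.
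For a new edge, we take the triple of Lemma~\ref{lem:edge}, and add to~$M_e$ all vertices of~$\Omega$ that lie outside the territory of the parent.
The node at which a triple is created is its \emph{origin}.
The set $M_e$ is disjoint from the territory of the origin, and has $O(1)$ traces on it by Observation~\ref{obs:path}(b).

Consider a node~$\cS$ with territory~$X$.
A vertex of~$\overline X$ is \emph{wild} if it lies in $C\setminus M_e$ for some boundary edge~$e$ with outer end~$C$.
The other vertices of~$\overline X$ are \emph{tame}.
We need three facts about tame vertices.

First, they have $O(1)$ traces on~$X$.
This holds for each set~$M_e$, and for each outgoing fringe by Lemma~\ref{lem:cut}.
Any other tame vertex lies neither in a part of~$\cS$ nor in an outer end.
It is therefore homogeneous to every part of~$\cS$ and to every incoming fringe.

Second, all vertices of~$M_e$ are tame, for every boundary edge~$e$.
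Indeed, $M_e$ lies in the outer end~$C$ of the corresponding edge at the origin.
It suffices to check that the outer end of another boundary edge~$e'$ of~$\cS$ is disjoint from~$C$.
If $e$ is new, this holds because outer ends are distinct.
If $e$ is inherited, then $\cS$ is a single part, incident with both $e$ and~$e'$, and it follows from~\eqref{eq:unique}.

Third, a vertex $y$ that is tame for~$\cS$ is tame for each child of~$\cS$.
Suppose that $y$ lies in the outer end of a boundary edge~$e'$ of the child.
As $y$ is outside the territory of the child, $y\notin\beta(e')$.
If $e'$ is new, then $y$ was added to~$M_{e'}$, since $y\notin X$.
If $e'$ is inherited from~$e$, then $y$ lies in the outer end of~$e$, and so $y\in M_e=M_{e'}$.

Define the classes of~$X$ by the traces on the set of tame vertices.
The first fact bounds their number and gives~(1), where $S$ contains one tame vertex for each trace on~$X$.
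For a class~$\Lambda$, let
\[
W_\Lambda=\bigcup\,\{W_e : e\in\delta(\cS)\text{ and }\Lambda\subseteq F_e\}.
\]
This is a union of at most two $O(1)$-definable sets.

For~(2), let $y\notin X\cup W_\Lambda$.
If $y$ is tame, then it is homogeneous to~$\Lambda$ by definition.
If $y$ is wild because of~$e$, then it lies in the set~$\Omega$ used at the origin of the triple of~$e$.
By the second fact, $\Lambda$ has one trace on~$M_e$.
Since $y\notin W_e$ or $\Lambda\not\subseteq F_e$, Lemma~\ref{lem:edge} shows that $y$ is homogeneous to~$\Lambda$.

For~(3), suppose that $\Lambda\subseteq F_e$.
Then $F_e$ is a territory and $W_e\subseteq\overline{F_e}$, so $\mim(\Lambda,W_e)\le4$ by Lemma~\ref{lem:cut}.

For~(4), the third fact gives a class $\Lambda\supseteq\Lambda'$.
Let $y\in W_e\cap X'$, where $\Lambda\subseteq F_e$.
Then $X'$ meets both $F_e$ and its complement.
Hence the child is an ancestor of the cluster that defines~$F_e$, and it lies on the path from the origin to this cluster.
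By Observation~\ref{obs:path}(a), it inherits the triple of~$e$.
As $\Lambda'\subseteq F_e$, we get $y\in W_{\Lambda'}$.
\end{proof}

\subsection{The algorithm}

Let $c$ be the constant of Lemma~\ref{lem:classes}.
We encode vertex sets as out-closed sets of digraphs that are defined from a few vertices.
This device is used for cuts of bounded rank by Boja\'nczyk et al.~\cite{lowrank}, and for connectivity functions by Oum and Soko{\l}owski~\cite{OS}.

Choose a set~$S$ of at most $c$ vertices, and partition $V$ according to traces on~$S$.
For at most $c$ blocks~$L$ of this partition, choose a vertex $r_L\in L$ and a $c$-definable set~$W_L$.
These choices define a digraph on~$V$.
For each chosen block~$L$ and each $x\in L\setminus\{r_L\}$, it has an arc from $x$ to~$r_L$, and an arc from $x$ to every $y\notin W_L\cup\{x,r_L\}$ that is adjacent to exactly one of $x$ and~$r_L$.
Let $\mathcal D$ be the list of all these digraphs.
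It can be computed from~$G$ in polynomial time.

Consider a node of~$\cT$ with territory~$X$.
A set $D\subseteq X$ is \emph{closed} for this node if, for every class~$\Lambda$, every vertex of $X\setminus(D\cup W_\Lambda)$ is homogeneous to $\Lambda\cap D$.
An \emph{interval} of the node is a set $D\setminus D'$, where $D'\subseteq D$ are closed.
By Lemma~\ref{lem:classes}(4), the intersection of a closed set with the territory of a child is closed for that child.
The same therefore holds for intervals.

\begin{lemma}\label{lem:interval}
For every interval~$Z$ of a node, there is a digraph $\Gamma\in\mathcal D$ such that $Z$ is a union of strong components of~$\Gamma$, each of these components is an interval of the node, and every union~$E$ of some of them satisfies $\mu(E)\le4+18c$.
\end{lemma}

\begin{proof}
Let $X$ be the territory of the node, and write $Z=D\setminus D'$ as above.
For every class~$\Lambda$ meeting~$D$, choose $r_\Lambda\in\Lambda\cap D$, and take it in~$D'$ if $\Lambda$ meets~$D'$.
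Let $\Gamma$ be the digraph defined by the set~$S$ of Lemma~\ref{lem:classes}(1), the vertices~$r_\Lambda$, and the sets~$W_\Lambda$.

No arc leaves~$D$.
Indeed, let $x\in\Lambda\cap D$ and $y\notin D\cup W_\Lambda$.
Then $y$ is homogeneous to $\Lambda\cap D$, by closedness if $y\in X$, and by Lemma~\ref{lem:classes}(2) otherwise.
So $y$ is adjacent to both or neither of $x$ and~$r_\Lambda$.
For the same reason, no arc leaves~$D'$.
Thus $D$, $D'$, and~$Z$ are unions of strong components.

Conversely, let $R\subseteq D$ be a set that no arc leaves.
If $R$ meets a class~$\Lambda$, then $r_\Lambda\in R$, and every $y\notin R\cup W_\Lambda$ has the same adjacency to each vertex of $\Lambda\cap R$ as to~$r_\Lambda$.
So $R$ is closed.
Given a strong component $J\subseteq Z$, this applies to the set~$R$ of vertices reachable from~$J$, and also to $R\setminus J$.
Hence $J$ is an interval.

Finally, consider an induced matching of $G[E,\overline E]$.
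By Lemma~\ref{lem:cut}, at most four of its edges have an end outside~$X$.
Order the strong components inside~$D$ so that no arc goes to a later component, and put $X\setminus D$ last.
Each remaining edge of the matching can be written~$uv$, where $u\in D$ is strictly earlier than~$v$.
Group these edges according to the class~$\Lambda$ of~$u$ and to whether $u\in E$.
There are at most $2c$ groups.

In each group, at most eight edges have $v\in W_\Lambda$, by Lemma~\ref{lem:classes}(3).
Suppose that two edges $uv$ and~$u'v'$ of one group have $v,v'\notin W_\Lambda$, with $u$ not later than~$u'$.
Then $v'$ is later than $u$, $u'$, and~$r_\Lambda$, and it receives no arc from $u$ or~$u'$.
Thus $v'$ has the same adjacency to $u$, $r_\Lambda$, and~$u'$.
So $uv'$ is an edge of $G[E,\overline E]$, a contradiction.
Every group therefore has at most nine edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
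Let $w=2(4+18c)$.
The algorithm computes~$\mathcal D$ and the family~$\mathcal F$ that consists of~$V$ and all strong components of all digraphs in~$\mathcal D$.
For $Z\in\mathcal F$ and $\Gamma_1,\Gamma_2\in\mathcal D$, let $\Pi(Z,\Gamma_1,\Gamma_2)$ be the finest partition of~$Z$ such that every strong component of $\Gamma_1$ or~$\Gamma_2$ that is contained in~$Z$ lies in one block.
Let $\mathcal L$ be the list of
\begin{itemize}
\item all partitions $\Pi(Z,\Gamma_1,\Gamma_2)$, and
\item all partitions of a block of such a partition into strong components of one digraph in~$\mathcal D$.
\end{itemize}
Order the blocks of each partition arbitrarily.

The algorithm marks all singletons as \emph{solved}, and applies the following rule for as long as it marks a new set.
If $(Z_1,\dots,Z_m)\in\mathcal L$, all $Z_a$ are solved, and $\mu(Z_1\cup\dots\cup Z_a)\le w$ for all $a\le m$, then $Z_1\cup\dots\cup Z_m$ is marked as solved.
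The list~$\mathcal L$ has polynomial size, and each test of~$\mu$ takes time $n^{O(w)}$.
So the running time is polynomial.

With every solved set, we store a rooted binary tree on that set, obtained by joining the trees of $Z_1,\dots,Z_m$ one after another.
The set~$E$ of leaves below any node satisfies $\mu(E)\le w$.
If $V$ is solved, we output its tree, which is a branch decomposition of mim-width at most~$w$.
Otherwise we report that $G$ has twin-width at least~$3$.

It remains to show that $V$ is solved when $G$ has twin-width at most~$2$.
We prove, from the leaves of~$\cT$ to its root, that every $Z\in\mathcal F$ that is an interval of a node is solved.
This suffices, as $V$ is an interval of the root.

We may assume that $|Z|\ge2$.
If $Z$ lies in the territory of one child, then it is an interval of that child, and induction applies.
Otherwise the node has two children, whose territories split $Z$ into nonempty intervals $Z^1$ and~$Z^2$ of these children.
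For $a\in\{1,2\}$, let $\Gamma_a$ be given by Lemma~\ref{lem:interval} for~$Z^a$.
By induction, the strong components of~$\Gamma_a$ inside~$Z^a$ are solved.

Every strong component of~$\Gamma_a$ is contained in~$Z^a$ or disjoint from it.
If it is contained in~$Z$, it therefore lies inside $Z^1$ or inside~$Z^2$.
So each block of $\Pi=\Pi(Z,\Gamma_1,\Gamma_2)$ lies inside some~$Z^a$, and is then a union of strong components of~$\Gamma_a$.
By Lemma~\ref{lem:interval}, the rule applies to the partition of this block into these components.
Hence all blocks of~$\Pi$ are solved.

Any union of blocks of~$\Pi$ has the form $E^1\cup E^2$, where $E^a$ is a union of strong components of~$\Gamma_a$ inside~$Z^a$.
Thus $\mu(E^1\cup E^2)\le\mu(E^1)+\mu(E^2)\le w$.
The rule applies to~$\Pi$, and $Z$ is solved.
\end{proof}

\subsection{Graph problems}

\begin{proof}[Proof of Corollary~\ref{cor:problems}]
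Theorem~\ref{thm:algo} provides a branch decomposition of constant mim-width.
Given such a decomposition, polynomial-time algorithms are known for \textsc{Max Independent Set} (and so \textsc{Vertex Cover}), \textsc{Max Induced Matching}, the four domination problems, and \textsc{$k$-Coloring} for fixed~$k$~\cite{BDJ,BTV}.
They are also known for \textsc{Longest Induced Path}~\cite{JKT1}, \textsc{Weighted Feedback Vertex Set}~\cite{JKT2}, and \textsc{Subset Feedback Vertex Set}~\cite{BPT}.
For \textsc{Max Clique}, we solve \textsc{Max Independent Set} in the complement, which has the same twin-width.
\end{proof}

\end{document}
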